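\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\title{Gaudin models and degenerations of rational normal curves}
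\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilin, Kamnitzer and Rybnikov proved that the trigonometric and inhomogeneous Gaudin subalgebras of $U\fg^{\otimes n}$ extend to a flat family, faithfully parametrized by the space $\oF_n$ which degenerates $\overline M_{n+2}$ to the moduli space of cactus flower curves. We give a short proof of this theorem. The generators of a Gaudin subalgebra are obtained by restricting fixed homogeneous polynomials to a rational normal curve in $\PP^n$, and the coordinates on $\oF_n$ are the coefficients of quadrics through this curve. This extends the generators to the boundary. A single Jacobian computation, the same at every point of $\oF_n$, shows that they are algebraically independent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaudin models and their parameter spaces}
Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, and let $n\ge 1$. Gaudin subalgebras are commutative subalgebras of $U\fg^{\otimes n}$ constructed from the centre at the critical level \cite{ffr}. The trigonometric ones depend on $\theta\in\fh$ and on $n$ distinct points of $\C^\times$ up to scaling, that is, on a point of $M_{n+2}$. The inhomogeneous ones depend on $\chi\in\fh$ and on a point of the space $F_n$ of $n$ distinct points of $\C$ up to translation.

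These two spaces are the general and the special fibre of a variety $\CF_n\to\BA^1$. Ilin, Kamnitzer and Rybnikov \cite{ikr} defined a family $\bA_\chi$ over $\CF_n$ whose members are trigonometric, with $\theta=\varepsilon^{-1}\chi$, over $\varepsilon\neq0$, and inhomogeneous over $\varepsilon=0$. It is the Hamiltonian reduction of a family $\bA$ of subalgebras of $U_\hbar\fg\otimes U\fg^{\otimes n}$. Their main theorem identifies the compactification of both families with the space $\oF_n$ of \cite{iklpr}.

\begin{thm}[{\cite[Theorem 7.11]{ikr}}]\label{th:intro}
Let $\chi\in\fh$ be regular. Then $\bA$ and $\bA_\chi$ have flat extensions to $\oF_n$, and $\oF_n$ parametrizes each extension faithfully.
\end{thm}

The purpose of this paper is to give a simpler proof; the detailed statement is Theorem \ref{th:main}. The argument also yields the results on the individual fibres.

\begin{corol}[{\cite[Theorem 1.2]{ikr}}]\label{co:intro}
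The trigonometric family is compactified by $\overline M_{n+2}$ for every $\theta\in\fh$. The inhomogeneous family is compactified by the cactus flower space $\overline F_n$ for every regular $\chi\in\fh$. In both cases the limit subalgebra at a curve is a product of subalgebras attached to its components, as described in Section \ref{se:limits}.
\end{corol}

\subsection{Gaudin subalgebras and rational normal curves}
The Feigin--Frenkel generators are homogeneous for loop rotation. Their images under evaluation are therefore homogeneous polynomials $P_1,\dots,P_r$ in
\[
y_0=\frac1{1-\varepsilon u},\qquad y_1=\frac1{z_1-u},\quad\dots,\quad y_n=\frac1{z_n-u},
\]
with coefficients that do not involve $z_1,\dots,z_n$. The points $z_i$ enter only through the curve in $\PP^n$ traced out as $u$ varies. So we degenerate the curve and keep the polynomials fixed.

We need one property of the homogeneous coordinate ring $R$ of a limit curve: there are linear forms $a,b$ with
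\[
R_2=aR_1+bR_1 .
\]
This takes a few lines to prove, and we use it twice. It bounds the Hilbert function of $R$, so that the generators extend. It also reduces their algebraic independence to an $\mathfrak{sl}_2$ computation in a single copy of $\fg$.

\subsection{Relation to earlier work}
The proof in \cite{ikr} follows Rybnikov's treatment of the homogeneous model \cite{r}. It constructs generators as sums of residues on charts indexed by planar binary forests, restricts them to boundary divisors, and proves independence by induction over the strata using a theorem of Knop \cite{kn}. The trigonometric algebras and their limits at caterpillar curves require further computations, and faithfulness is obtained through holonomy Lie algebras. Our proof uses no forests, residues, induction over strata or holonomy Lie algebras, and it does not use Knop's theorem or the homogeneous case. Apart from classical Lie theory, its inputs are the two results needed to state the theorem: the existence of the Feigin--Frenkel generators and the construction of $\oF_n$. No result of \cite{ikr} is assumed.

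Several ideas below come from earlier work. Kapranov \cite{kap} realized $\overline M_{n+2}$ as a space of limits of rational normal curves. Quadratic equations like ours describe Polishchuk's singular curves of genus zero \cite{p}, and the displayed property is modelled on Castelnuovo's base point free pencil trick. Aguirre, Felder and Veselov \cite[\S2]{afv} treated the quadratic homogeneous Hamiltonians by adding one index at a time and by reading off cross-ratios from three-term relations. Lemma \ref{le:step} and the proof of Theorem \ref{th:curves}(3) adapt their argument, as does \cite[\S3]{ikr}. Lemma \ref{le:sl2} goes back to Mishchenko and Fomenko \cite{mf}. It appears in the proof of \cite[Theorem 3.11]{fft}, and is also the basis of the Jacobian computations in \cite[\S5]{ikr}. The use of equivariance at $\varepsilon=0$ is related to the injectivity lemma in \cite[\S7.1]{ikr}. Finally, Hitchin bases are studied as vector bundles over moduli of stable curves in \cite{bdd}.

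\subsection{Organization}
Section 2 collects definitions and known facts. Section 3 constructs the family of curves over $\oF_n$ and involves no Lie theory. Section 4 proves the main theorem. Section 5, which is not needed for that proof, describes the limit subalgebras.

\section{Notation and background}

\subsection{Simple Lie algebras}
Write $\fg=\fn_-\oplus\fh\oplus\fn_+$ and $\fb_\pm=\fh\oplus\fn_\pm$, and let $G$ be the adjoint group. We identify $\fg$ with $\fg^*$ by an invariant form $(\cdot,\cdot)$, with dual bases $\{x_p\},\{x^p\}$. Let $\Phi_1=\sum x_px^p,\Phi_2,\dots,\Phi_r$ be homogeneous free generators of $S(\fg)^\fg$, of degrees $d_1,\dots,d_r$. Then $d_l>2$ for $l>1$, and $\sum d_l=\dim\fb_+$. By Kostant \cite{ko}, the gradients $\nabla\Phi_l(x)$ at a regular element $x$ form a basis of its centralizer. Fix a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fh$ and $f\in\fn_-$.

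\begin{lem}\label{le:sl2}
Let $a,b$ be variables. The linear map
\[
\fb_+\to\bigoplus_{l=1}^r\C[a,b]_{d_l-1},\qquad \eta\mapsto\bigl(d_{af+bh}\Phi_l(\eta)\bigr)_l
\]
is an isomorphism.
\end{lem}

\begin{proof}
The dimensions agree, so it suffices to prove injectivity. An element $\eta$ of the kernel is orthogonal to all $\nabla\Phi_l(h+2tf)$. Since $h+2tf=\exp(t\ad f)h$, these gradients span $\exp(t\ad f)\fh$. Hence $\eta$ is orthogonal to $\sum_{j\ge0}(\ad f)^j\fh$. This space is $\fb_-$, because $\ad h$ has even eigenvalues and kernel $\fh$. Thus $\eta\in\fb_+\cap\fn_-=0$.
\end{proof}

\subsection{Families of subalgebras}
We use the terminology of \cite[\S2.4]{ikr}. Let $B$ be a $\C[\hbar]$-algebra filtered by free modules $B^{(N)}$ of finite rank, and let $X$ be a scheme over $\BA^1=\operatorname{Spec}\C[\hbar]$. A \emph{flat family} is a sheaf of subalgebras $\ma\subset\CO_X\otimes_{\C[\hbar]}B$ with an exhaustive filtration by subbundles $\ma^{(N)}\subset\CO_X\otimes_{\C[\hbar]}B^{(N)}$. Each $\ma^{(N)}$ gives a morphism from $X$ to a Grassmannian over $\BA^1$. The family is \emph{faithfully parametrized} if $X$ is the projective limit of its images in the finite products of these Grassmannians. This holds as soon as one of the morphisms is an embedding. The \emph{compactification} of a family is its flat, faithfully parametrized extension to a proper scheme over $\BA^1$ containing $X$ as a dense open subscheme. The same terms apply over $\C$.

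\subsection{The cactus flower space and its deformation}
Consider tuples $(\uz;\varepsilon)=(z_1,\dots,z_n;\varepsilon)$ with $z_i\ne z_j$ and $1-\varepsilon z_i\ne0$. The variety $\CF_n$ is their quotient by the transformations $z_i\mapsto z_i+c-\varepsilon cz_i$, where $1-\varepsilon c\neq0$. The function $\hbar$ takes the value $\varepsilon$. For distinct $i,j,k\in[n]=\{1,\dots,n\}$, put
\[
\nu_{ij}=\frac{1-\hbar z_j}{z_i-z_j},\qquad \mu_{ijk}=\frac{z_i-z_k}{z_i-z_j}.
\]
For a set partition $\CS$ of $[n]$, write $i\sim j$ if $i$ and $j$ lie in the same part. We use the following properties of $\oF_n$, of which the last two amount to its construction.

\begin{thm}[{\cite[\S6]{iklpr}}]\label{th:space}
\begin{enumerate}
\item The scheme $\oF_n$ is reduced, is proper over $\BA^1$, and contains $\CF_n$ as a dense open subset. Its fibres are the varieties $\overline M_{n+2}$ for $\varepsilon\ne0$ and $\overline F_n$ for $\varepsilon=0$, in which $M_{n+2}$ and $F_n$ are dense.
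\item Each $\nu_{ij}$ extends to a morphism $\oF_n\to\PP^1$, and $\oF_n$ is covered by the open sets
\[
\tU_\CS=\{\nu_{ij}\ne\infty\text{ for }i\not\sim j,\quad \nu_{ij}\ne0,\hbar\text{ for }i\sim j\}.
\]
\item For $i\sim j\sim k$, the function $\mu_{ijk}$ extends to a morphism $\tU_\CS\to\PP^1$. These morphisms, together with $\hbar$ and all $\nu_{ij}$, embed $\tU_\CS$ in the product of $\BA^1$ and projective lines.
\end{enumerate}
\end{thm}

\subsection{Gaudin subalgebras}
Write $x[-m]=xt^{-m}$, and grade $U(t^{-1}\fg[t^{-1}])$ by $\deg x[-m]=m$.

\begin{thm}[Feigin--Frenkel \cite{ff,fr}]\label{th:FF}
There are $\fg$-invariant elements $S_1,\dots,S_r$ of $U(t^{-1}\fg[t^{-1}])$ such that all $\partial_t^kS_l$, $k\geq0$, commute, $S_l$ is homogeneous of degree $d_l$, and the PBW symbol of $S_l$ is the image of $\Phi_l$ under $x\mapsto x[-1]$. One can take $S_1=\sum x_p[-1]x^p[-1]$.
\end{thm}

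The elements $\partial_t^kS_l$ generate the \emph{universal Gaudin subalgebra} $\ma_\fg$.

Let $U_\hbar\fg$ be the $\C[\hbar]$-algebra generated by $\fg$ with relations $xx'-x'x=\hbar[x,x']$. From now on,
\[
B=U_\hbar\fg\otimes U\fg^{\otimes n},
\]
with the factors numbered $0,\dots,n$, and $x^{(i)}$ denotes $x$ placed in the $i$th factor. The algebra $B$ carries the adjoint action of $G$ and the PBW filtration, in which $\deg x^{(i)}=1$ and $\deg\hbar=0$. Let $B_\varepsilon$ be its specialization at $\hbar=\varepsilon$. We regard $\gr B_\varepsilon$ as the ring of polynomial functions of $(X_0,\dots,X_n)\in\fg^{n+1}$.

Represent a point of $\CF_n$ by $(\uz;\varepsilon)$ with all $z_i\neq0$. The subalgebra $\bA(\uz;\varepsilon)\subset B_\varepsilon^\fg$ is the image of $\ma_\fg$ under the homomorphism
\begin{equation}\label{eq:ev}
x[-m]\mapsto\varepsilon^{m-1}x^{(0)}+\sum_{i=1}^nz_i^{-m}x^{(i)} .
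\end{equation}
It is filtered by its intersections with the $B_\varepsilon^{(N)}$. Independence of the representative will be clear from Lemma \ref{le:gen}. For $\varepsilon\ne0$, the substitution $x^{(0)}\mapsto\varepsilon x^{(0)}$ identifies $B_\varepsilon$ with $U\fg^{\otimes n+1}$, and $\bA(\uz;\varepsilon)$ with the \emph{homogeneous} Gaudin subalgebra at the points $\varepsilon^{-1},z_1,\dots,z_n$.

\subsection{Quantum Hamiltonian reduction}\label{se:psi}
Regard $\chi\in\fh$ as a character of $\fb_-$, and put $\Delta_\hbar(x)=x^{(0)}+\hbar\sum_{i\ge1}x^{(i)}$. Apply the PBW theorem with the generators in the order $\fb_-^{(0)}$, $\fg^{\oplus n}$, $\Delta_\hbar(\fn_+)$. This gives
\[
B=\bigl(\C[\hbar]\otimes U\fg^{\otimes n}\bigr)\oplus J,\qquad
J=\sum_{x\in\fb_-}\bigl(x^{(0)}-\chi(x)\bigr)B+B\,\Delta_\hbar(\fn_+).
\]
Let $\psi$ be the projection along $J$. We use the same letter for its specializations. The subspace $J$ is stable under left multiplication by $U\fg^{\otimes n}$, and under right multiplication by invariants, since these commute with $\Delta_\hbar(\fg)$. So for invariant $p,q$ we have $pq\equiv\psi(p)q\equiv\psi(p)\psi(q)$ modulo $J$. Thus $\psi$ is a homomorphism on invariants. The definition has three further consequences.
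\begin{enumerate}
\item[(a)] The map $\psi$ is filtered. At $\hbar=\varepsilon$, the map $\gr\psi$ is restriction to
\[
L_\varepsilon=\Bigl\{X\in\fg^{n+1}: X_0\in\fn_-,\ X_0+\varepsilon\sum_{i\ge1}X_i\in\fb_+\Bigr\}\cong\fg^n .
\]
\item[(b)] On $B_0$, the algebra of polynomial maps $\fg\to U\fg^{\otimes n}$, the map $\psi$ is evaluation at $\chi$.
\item[(c)] We have $\psi\bigl((U_\hbar\fg)^\fg\otimes1\bigr)\subset\C[\hbar]$, because $(U_\hbar\fg)^\fg\subset U_\hbar\fh+\fn_-U_\hbar\fg$.
\end{enumerate}

As in \cite[\S7]{ikr}, where $\psi$ is written $\chi\circ\operatorname{Rees}\psi$, set
\[
\bA_\chi(\uz;\varepsilon)=\psi\bigl(\bA(\uz;\varepsilon)\bigr),\qquad
\bA_\chi(\uz;\varepsilon)^{(N)}=\psi\bigl(\bA(\uz;\varepsilon)^{(N)}\bigr).
\]
For $\varepsilon\ne0$ this is the \emph{trigonometric} subalgebra $\ma^{trig}_{\varepsilon^{-1}\chi}(1-\varepsilon z_1,\dots,1-\varepsilon z_n)$. For $\varepsilon=0$ it is the \emph{inhomogeneous} subalgebra $\ma_\chi(\uz)$.

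\section{Moduli spaces of curves and quadrics}

\subsection{Rational normal curves}
Let $V$ be the space of linear forms in $y_0,\dots,y_n$. To $(\uz;\varepsilon)\in\CF_n$ attach the curve
\begin{equation}\label{eq:curve}
y(u)=\Bigl(\frac1{1-\varepsilon u},\frac1{z_1-u},\dots,\frac1{z_n-u}\Bigr).
\end{equation}
After clearing denominators, its coordinates form a basis of the polynomials in $u$ of degree at most $n$. So forms of degree $d$ restrict to a space of functions of dimension $nd+1$.

Along this curve $1/y_i-1/y_j=z_i-z_j$ and $1/y_0-\varepsilon/y_j=1-\varepsilon z_j$. It therefore lies on the quadrics
\begin{align*}
q_{ij}&=\alpha\,y_0(y_j-y_i)-\beta\,y_i(y_j-\hbar y_0), &&\text{where }\nu_{ij}=\alpha/\beta,\\
q_{ijk}&=\alpha\,y_k(y_j-y_i)-\beta\,y_j(y_k-y_i), &&\text{where }\mu_{ijk}=\alpha/\beta.
\end{align*}
Up to a scalar, these make sense for any $[\alpha:\beta]\in\PP^1$. For $C\in\tU_\CS$, let $I(C)$ be the ideal generated by all $q_{ij}$ and by the $q_{ijk}$ with $i\sim j\sim k$. Put $R(C)=\C[y_0,\dots,y_n]/I(C)$.

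\begin{ex}
Suppose that $\varepsilon=0$ and all $\nu_{ij}=0$. Then $I(C)$ is generated by the $y_iy_j$ with $1\le i<j\le n$. It defines $n$ lines through one point, the flower with $n$ petals.
\end{ex}

\begin{thm}\label{th:curves}
\begin{enumerate}
\item The ideal $I(C)$ does not depend on $\CS$, and for $C\in\CF_n$ it is the homogeneous ideal of the curve \eqref{eq:curve}. The spaces $R_d(C)$ form a quotient bundle $\CR_d$ of $\CO\otimes S^dV$ on $\oF_n$, of rank $nd+1$.
\item For each $C$ and for generic $a,b\in V$, the ring $R(C)$ is a free $\C[a,b]$-module, and $R_d(C)=\C[a,b]_{d-1}V$ for all $d\geq1$.
\item The map $\pi:\oF_n\to\BA^1\times\Gr\bigl(\binom n2,S^2V\bigr)$ given by $C\mapsto(\hbar(C),I_2(C))$ is a closed embedding.
\end{enumerate}
\end{thm}

\subsection{Degeneration}
Fix $C\in\tU_\CS$, and write $R=R(C)$ and $V_k=\spann(y_0,\dots,y_k)$. Products of subspaces are taken in $R$.

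\begin{lem}\label{le:step}
For $1\le k\le n$, the image of $y_kV_{k-1}$ in $R_2/V_{k-1}^2$ has dimension at most one.
\end{lem}

\begin{proof}
The image is spanned by the classes $v_i$ of $y_ky_i$, for $0\le i<k$. If $i\geq1$ and $i\not\sim k$, then $\nu_{ik}$ is finite, and $q_{ik}$ gives $v_i=\nu_{ik}v_0$. So the image is spanned by $v_0$ and the $v_i$ with $i\sim k$. Any two of these vectors are linearly dependent: $q_{ik}$ gives $\alpha v_0-\beta v_i=0$, and $q_{ijk}$ gives $(\alpha-\beta)v_j-\alpha v_i=0$.
\end{proof}

\begin{lem}\label{le:pencil}
For generic $a,b\in V_k$, we have $V_k^2=aV_k+bV_k$.
\end{lem}

\begin{proof}
The condition is open, so we need only one such pair. We argue by induction, the case $k=0$ being trivial. Let $W=V_{k-1}$. By Lemma \ref{le:step} there is a hyperplane $H\subset W$ with $y_kH\subset W^2$. Choose $a,b\in W$ with $W^2=aW+bW$ and $b\notin H$. As $W=H+\C b$, we have $W^2=aH+bW$. The map
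\[
H\oplus W\to W^2,\qquad (v,w)\mapsto(a+ty_k)v+bw
\]
is thus surjective for $t=0$, and hence for some $t\ne0$. Put $a'=a+ty_k$. Then $V_k=W+\C a'$, and so $V_k^2=W^2+a'V_k=a'V_k+bV_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curves}(1) and (2)]
For generic $a,b\in V$, Lemma \ref{le:pencil} and induction on $d$ give $R_d=\C[a,b]_{d-1}V$. So $R$ is generated as a $\C[a,b]$-module by $1$ and by $n-1$ linear forms completing $a,b$ to a basis of $V$. It follows that
\[
\dim R_d\le(d+1)+(n-1)d=nd+1,
\]
and that the module is free if equality holds for all $d$.

For $C\in\CF_n$, restriction to the curve maps $R_d$ onto a space of dimension $nd+1$. So equality holds there, and $I(C)$ is the ideal of the curve. The $R_d(C)$ are the fibres of a coherent sheaf on $\tU_\CS$, and $\CF_n$ is dense. By upper semicontinuity, equality holds everywhere. Since $\tU_\CS$ is reduced, the sheaf is locally free. The resulting maps from the sets $\tU_\CS$ to a Grassmannian agree on $\CF_n$, and hence on overlaps.
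\end{proof}

\subsection{Recovering the point from the quadrics}

\begin{proof}[Proof of Theorem \ref{th:curves}(3)]
Lemma \ref{le:step} gives $\dim V_k^2\le\dim V_{k-1}^2+2$. As $\dim V_0^2\le1$ and $\dim V_n^2=2n+1$, we get $\dim V_k^2=2k+1$ for all $k$. Equivalently, the quadrics in $I(C)$ that involve only $y_0,\dots,y_k$ form a space of dimension $\binom k2$. This holds for every ordering of $[n]$, which has two consequences.
\begin{itemize}
\item Up to a scalar, $q_{ij}$ is the only quadric in $I(C)$ in the variables $y_0,y_i,y_j$.
\item If $C\in\tU_\CS$ and $i\sim j\sim k$, then up to a scalar $q_{ijk}$ is the only one in the variables $y_i,y_j,y_k$. Indeed, those in $y_0,y_i,y_j,y_k$ form a three-dimensional space. It contains $q_{ij}$ and $q_{ik}$, and $\nu_{ij},\nu_{ik}\ne0$. So the coefficients of $y_0y_j$ and $y_0y_k$ are independent functionals on it.
\end{itemize}

The map $\pi$ is proper. Let $Y$ be its image, with the reduced structure. By the first statement, the tautological bundle on $Y$ meets $S^2\spann(y_0,y_i,y_j)$ in a line subbundle. This line lies in the trivial bundle with frame $y_0(y_j-y_i)$, $y_i(y_j-\hbar y_0)$, and its position there is $\nu_{ij}$. So $\nu_{ij}$ factors through a morphism $Y\to\PP^1$. Consequently $\tU_\CS=\pi^{-1}(Y_\CS)$ for open sets $Y_\CS$ covering $Y$. In the same way, the second statement shows that $\mu_{ijk}$ factors through $Y_\CS$ when $i\sim j\sim k$.

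Thus the embedding of Theorem \ref{th:space}(3) factors through $\tU_\CS\to Y_\CS$. This map is then an embedding, and it is closed because it is proper.
\end{proof}

\section{Compactification of the families of Gaudin subalgebras}

\subsection{The main theorem and outline of the proof}

\begin{thm}\label{th:main}
Let $\chi\in\fh$ be regular.
\begin{enumerate}
\item The families $\bA$ and $\bA_\chi$, with their filtrations, extend to flat families over $\oF_n$ of commutative subalgebras of $B$ and of $\C[\hbar]\otimes U\fg^{\otimes n}$.
\item All their fibres are polynomial algebras. For each $l$ they have $nd_l+1$, respectively $nd_l$, generators of degree $d_l$.
\item Each of $\bA^{(2)}$ and $\bA_\chi^{(2)}$ defines a closed embedding of $\oF_n$ in a Grassmannian over $\BA^1$.
\end{enumerate}
Over the locus $\hbar\neq0$, the same statements hold for every $\chi\in\fh$.
\end{thm}

In Step 1 we use the bundles $\CR_d$ to write down generators. In Step 2 we prove their independence at every point. Steps 3 and 4 deduce flatness and faithfulness.

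\subsection{Step 1. Generators}
The formula
\[
\ev_y:\ x[-m]\mapsto\hbar^{m-1}y_0^m\,x^{(0)}+\sum_{i=1}^ny_i^m\,x^{(i)}
\]
defines a $G$-equivariant homomorphism $U(t^{-1}\fg[t^{-1}])\to B[y_0,\dots,y_n]$. Put $P_l=\ev_y(S_l)$. By Theorem \ref{th:FF}, this is a homogeneous polynomial of degree $d_l$ in $y$. Its coefficients are invariant elements of $B^{(d_l)}$, and its symbol is $\Phi_l(y_0X_0+\dots+y_nX_n)$.

Our quadrics have no $y_0^2$ term. Hence $\CR_d=\CO\,y_0^d\oplus\CR_d^+$, where the bundle $\CR_d^+$ is spanned by the other monomials and has rank $nd$. Locally on $\oF_n$, choose a frame $\phi_{l,1},\dots,\phi_{l,nd_l}$ of $\CR_{d_l}^+$, and let $\phi_{l,0}=y_0^{d_l}$. Expand the image of $P_l$ in $B\otimes_{\C[\hbar]}\CR_{d_l}$ as
\begin{equation}\label{eq:gen}
P_l=\sum_{m=0}^{nd_l}s_{l,m}\,\phi_{l,m}.
\end{equation}
The $s_{l,m}$ are regular invariant sections of $\CO\otimes_{\C[\hbar]}B^{(d_l)}$. Moreover, $s_{l,0}=P_l(1,0,\dots,0)$ lies in $(U_\hbar\fg)^\fg\otimes1$.

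\begin{lem}\label{le:gen}
At a point $(\uz;\varepsilon)\in\CF_n$, the elements $s_{l,m}$ generate $\bA(\uz;\varepsilon)$.
\end{lem}

\begin{proof}
Along the curve \eqref{eq:curve} we have $y_0'=\varepsilon y_0^2$ and $y_i'=y_i^2$ for $i\ge1$. Hence $\frac d{du}\ev_{y(u)}=-\ev_{y(u)}\circ\,\partial_t$. Also, $\ev_{y(0)}$ is the map \eqref{eq:ev}. So the Taylor coefficients of $P_l(y(u))$ at $u=0$ are the images of $(-\partial_t)^kS_l/k!$. The functions $\phi_{l,m}(y(u))$ are linearly independent by Theorem \ref{th:curves}(1). For each $l$, the Taylor coefficients therefore span the same space as the $s_{l,m}$.
\end{proof}

In particular, the $s_{l,m}$ commute over $\CF_n$, and so they commute everywhere.

\subsection{Step 2. Algebraic independence}

\begin{prop}\label{pr:indep}
Let $C\in\oF_n$ lie over $\varepsilon$, and let $\sigma_{l,m}\in\gr B_\varepsilon$ be the symbol of degree $d_l$ of $s_{l,m}(C)$.
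\begin{enumerate}
\item The $\sigma_{l,m}$, $m\ge0$, are algebraically independent.
\item If $\varepsilon\neq0$, or if $\chi$ is regular, then the $\psi(s_{l,m}(C))$, $m\ge1$, are algebraically independent.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=R(C)$, and take generic $a=\sum a_iy_i$ and $b=\sum b_iy_i$ as in Theorem \ref{th:curves}(2). Only the plane spanned by $a$ and $b$ matters there. Changing the basis of this generic plane, we arrange that
\[
a_0=1,\qquad b_0=0,\qquad\text{and}\qquad 1+\varepsilon\sum_{i\ge1}a_i=0\ \text{ if }\varepsilon\ne0.
\]
Then $V=\C a\oplus R_1^+$ and $b\in R_1^+$. So $R_d=\C a^d+\C[a,b]_{d-1}R_1^+$, and since $a^d\notin R_d^+$,
\begin{equation}\label{eq:plus}
R_d^+=\C[a,b]_{d-1}R_1^+ .
\end{equation}

Consider the affine subspace
\[
\Sigma=\{(f,\ a_1f+\xi_1,\ \dots,\ a_nf+\xi_n):\xi_i\in\fb_+\}\subset\fg^{n+1}.
\]
On $\Sigma$ we have $\sum y_iX_i=af+\xi$, where $\xi=\sum_{i\geq1}\xi_i\otimes y_i$. Taking symbols in \eqref{eq:gen}, we see that the restrictions to $\Sigma$ of the $\sigma_{l,m}$, $m\ge1$, are the coordinates of the map
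\[
\fb_+\otimes R_1^+\to\bigoplus_lR_{d_l}^+,\qquad \xi\mapsto\bigl(\Phi_l(af+\xi)\bigr)_l .
\]
Its differential at $\xi=h\otimes b$ is
\[
\eta\otimes v\mapsto\bigl(v\cdot d_{af+bh}\Phi_l(\eta)\bigr)_l .
\]
This is surjective by Lemma \ref{le:sl2} and \eqref{eq:plus}. So these restrictions have independent differentials at one point of $\Sigma$. In particular, they are algebraically independent.

The remaining symbols $\sigma_{l,0}=\Phi_l(X_0)$ are constant on $\Sigma$. Their differentials at that point are independent, since $f$ is regular. This proves (1).

For (2), let $F$ be a nonzero polynomial in variables indexed by the pairs $(l,m)$ with $m\geq1$, where the variable $(l,m)$ has weight $d_l$. Let $F_N$ be its component of top weight $N$. The invariant element $p=F(s_{l,m}(C))$ of $B_\varepsilon^{(N)}$ has symbol $\sigma=F_N(\sigma_{l,m})$, and we have shown that $\sigma|_\Sigma\ne0$. Suppose that $\psi(p)=0$.

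If $\varepsilon\neq0$, then $\Sigma\subset L_\varepsilon$ by the choice of $a$. So $\sigma|_\Sigma=0$ by \S\ref{se:psi}(a), a contradiction.

If $\varepsilon=0$, then by \S\ref{se:psi}(b), $p$ is a $G$-equivariant map $\fg\to U\fg^{\otimes n}$ vanishing at $\chi$. Since $\chi$ is regular, its orbit contains $\chi+\fn_-$. So $p(\chi+tf)=0$ for all $t$. Give $t$ degree one. The substitution $X_0=\chi+tf$ is a filtered homomorphism $B_0\to\C[t]\otimes U\fg^{\otimes n}$, whose associated graded is the substitution $X_0=tf$. Hence $\sigma(f,X_1,\dots,X_n)=0$, and again $\sigma|_\Sigma=0$.
\end{proof}

\subsection{Step 3. Flatness}
Give $s_{l,m}$ weight $d_l$, and let $\bA^{(N)}$ be the $\CO$-span of the monomials of weight at most $N$ in these sections. It does not depend on the frames, so it is defined on all of $\oF_n$. By Proposition \ref{pr:indep}(1), the monomials have linearly independent symbols at every point. Thus $\bA^{(N)}$ is a subbundle of $\CO\otimes_{\C[\hbar]}B^{(N)}$. Its fibre at $C$ is $\bA(C)\cap B_\varepsilon^{(N)}$, where $\bA(C)$ is the algebra generated by the $s_{l,m}(C)$. By Lemma \ref{le:gen}, this extends the original family together with its filtration.

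Put $\bA_\chi^{(N)}=\psi(\bA^{(N)})$. We have $\psi(s_{l,0})\in\C[\hbar]$ by \S\ref{se:psi}(c). So $\bA_\chi^{(N)}$ is spanned by the monomials of weight at most $N$ in the $\psi(s_{l,m})$, $m\ge1$. By Proposition \ref{pr:indep}(2), these are linearly independent at every point, and so they span a subbundle. This proves parts (1) and (2) of Theorem \ref{th:main}.

\subsection{Step 4. Faithfulness}
Only $P_1$ contributes generators of weight $2$. We have
\[
P_1=\sum_{i,j=0}^ny_iy_j\,\Omega^{(ij)},\qquad \Omega^{(ij)}=\Omega^{(ji)}=\sum_p x_p^{(i)}(x^p)^{(j)}.
\]
Regard $P_1$ as a linear map on $E=(S^2V)^*$. Let $E^+\subset E$ be the annihilator of $y_0^2$. It is dual to the span of the other quadratic monomials, and that span contains $I_2(C)$. By \eqref{eq:gen},
\[
\bA^{(2)}(C)=\C\oplus P_1\bigl(I_2(C)^\perp\bigr),\qquad
\bA_\chi^{(2)}(C)=\C\oplus\psi P_1\bigl(I_2(C)^\perp\cap E^+\bigr).
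\]
Taking annihilators is an isomorphism of Grassmannians, and a fibrewise injective map of bundles induces a closed embedding of Grassmannians. By Theorem \ref{th:curves}(3), it remains to check that $P_1$ on $E$, and $\psi P_1$ on $E^+$, are injective modulo constants for each $\varepsilon$.

For $P_1$ this holds because the symbols $(X_i,X_j)$, $0\le i\le j\le n$, are linearly independent. For $\psi P_1$ we must consider the elements $\Omega^{(ij)}$, $1\le i\le j\le n$, together with
\[
\psi(\Omega^{(0i)})=\chi^{(i)}-\varepsilon\sum_{j=1}^n\sum_p(e^p)^{(i)}e_p^{(j)},\qquad 1\le i\le n,
\]
where $\{e_p\}$ and $\{e^p\}$ are dual bases of $\fn_+$ and $\fn_-$. If $\varepsilon=0$, they are independent modulo constants because $\chi\ne0$. If $\varepsilon\ne0$, take a linear relation among their quadratic symbols. Restricting it to $\fh^n$ shows that no $\Omega^{(ij)}$ occurs. Restricting it to the $i$th summand of $\fg^n$ then shows that $\psi(\Omega^{(0i)})$ does not occur.

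This proves part (3). Regularity of $\chi$ was used only at $\varepsilon=0$, so Theorems \ref{th:main} and \ref{th:intro} are proved. \qed

\section{Limit subalgebras}\label{se:limits}

Restrict Theorem \ref{th:main} to the fibre $\varepsilon=1$, with $\chi=\theta$, and to the fibre $\varepsilon=0$. This gives the first two assertions of Corollary \ref{co:intro}. For the last one we identify the curve cut out by $I(C)$.

\subsection{Components}
Recall how the points of $\oF_n$ are viewed as curves \cite{iklpr}. For $\varepsilon\neq0$, a point $C$ is a stable curve marked by $z_0,\dots,z_{n+1}$. For $\varepsilon=0$, it is a union of trees of projective lines, called \emph{cacti}, which carry $z_1,\dots,z_n$ and are glued at a point $z_{n+1}$. In that case the components through $z_{n+1}$ are called \emph{petals}. Each petal has an affine coordinate defined up to translation, and all other components are stable.

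Let $K$ be a component of $C$. Choose a coordinate $u$ on $K$ in which the point nearest to $z_{n+1}$ is $\infty$, using the given coordinate if $K$ is a petal. Let $w_i\in K$ be the point nearest to $z_i$. The coordinates of $C$ are read off as follows.
\begin{itemize}
\item The value $\mu_{ijk}$ is the cross-ratio of $w_i,w_j,w_k,\infty$, on any $K$ where no three of these four points coincide.
\item If $\varepsilon\ne0$, then $\nu_{ij}=\varepsilon\mu_{ji0}$.
\item If $\varepsilon=0$, then $\nu_{ij}=0$ for points on different cacti. For points on the same cactus, $\nu_{ij}=1/(w_i-w_j)$, computed on its petal.
\end{itemize}
Let $\Gamma_K\subset\PP^n$ be the closed curve parametrized by
\[
y_i=\frac1{w_i-u}\quad(i\geq1),\qquad
y_0=\begin{cases}\varepsilon^{-1}/(w_0-u)&\text{if }\varepsilon\ne0,\\ 1&\text{if $\varepsilon=0$ and $K$ is a petal},\\ 0&\text{otherwise},\end{cases}
\]
where $1/\infty=0$.

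\begin{prop}\label{pr:comp}
The homogeneous ideal of $\bigcup_K\Gamma_K$ is $I(C)$.
\end{prop}

\begin{proof}
We first check that the quadrics vanish on $\Gamma_K$. If three of $w_i,w_j,w_k,\infty$ coincide, both terms of $q_{ijk}$ vanish. Otherwise $q_{ijk}=0$ is the formula for the cross-ratio. For $\varepsilon\ne0$ this also covers $q_{ij}$, which is $q_{ji0}$ with $\varepsilon y_0$ in place of $y_0$.

For $\varepsilon=0$, the equation $q_{ij}=0$ reads $\nu_{ij}y_0(y_j-y_i)=y_iy_j$. If $z_i,z_j$ lie on different cacti, then $\nu_{ij}=0$ and $y_iy_j=0$. Suppose that they lie on one cactus. If $K$ is not in it, then $y_i=y_j=0$. If $K$ is its petal, the equation is the formula for $\nu_{ij}$. On its other components $y_0=0$, and either $y_iy_j=0$ or $\nu_{ij}=\infty$.

Let $m_K$ be the number of distinct finite $w_i$. The curve $\Gamma_K$ has degree $m_K$ if $K$ is a petal, and $m_K-1$ otherwise. In a rooted tree, the sum of the $m_K-1$ is one less than the number of leaves, so these degrees add up to $n$. The $\Gamma_K$ are distinct, since the set of coordinates vanishing identically on $\Gamma_K$ determines $K$. Their union therefore has Hilbert function $nd+O(1)$, and its ideal in $R(C)$ has bounded Hilbert function. This ideal is a submodule of a free $\C[a,b]$-module by Theorem \ref{th:curves}(2), so it is zero.
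\end{proof}

\subsection{Products over the components}
By Proposition \ref{pr:comp}, $\bA(C)$ is generated by the values of the $P_l$ on the curves $\Gamma_K$. As in Lemma \ref{le:gen}, the values on $\Gamma_K$ generate $\ev_{y(u)}(\ma_\fg)$, for any fixed finite $u$ different from the $w_i$. This is the Gaudin subalgebra of the distinct finite points $w$ among the $w_i$, embedded diagonally by $x^{(w)}\mapsto\sum_{w_i=w}x^{(i)}$. For a petal it has the additional term $x^{(0)}$ of \eqref{eq:ev}. Applying $\psi$, we find that $\bA_\chi(C)$ is the product of the following commuting subalgebras.
\begin{itemize}
\item If $\varepsilon=0$, each petal contributes a diagonally embedded inhomogeneous Gaudin subalgebra.
\item If $\varepsilon\ne0$, each component in the chain from $z_0$ to $z_{n+1}$ contributes the image under $\psi$ of a diagonally embedded homogeneous Gaudin subalgebra. When the chain is a single component, the diagonal embedding preserves $x^{(0)}$ and $\Delta_\hbar(x)$. It then commutes with $\psi$, and the image is a diagonally embedded trigonometric Gaudin subalgebra.
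\item Every other component has $y_0=0$. It contributes a diagonally embedded homogeneous Gaudin subalgebra of $U\fg^{\otimes n}$, on which $\psi$ is the identity.
\end{itemize}
This completes the proof of Corollary \ref{co:intro}.

\end{document}
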